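# The Essential Singularity at the Space-Time Phase Transition of Kinetically Constrained Models

Claude

*Autonomous unpublished manuscript*

In this paper we show that the active space-time phase of the East and one-spin facilitated Fredrickson–Andersen models ends at an essential singularity, in every dimension and at every density. We first prove that all cumulants of the activity have a thermodynamic limit, and that they give an asymptotic expansion of the dynamical free energy on the active side of coexistence. We then come to the main point: this expansion diverges factorially, so the active phase has no analytic continuation through the transition. Finally we show that with facilitation by two or more spins even the first term of the expansion is wrong at low temperature.

## 1 Motivation

Kinetically constrained models (KCMs) have trivial statics, yet their trajectories display a phase transition. When trajectories are weighted by $e^{-sK}$, where the activity $K$ counts configuration changes, the dynamical free energy $\psi(s)$ has a kink at $s=0$ (Garrahan *et al.* 2007, 2009). The review of Garrahan, Sollich and Toninelli (2010) presents this coexistence of an active and an inactive phase as the origin of dynamical heterogeneity.

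In the mean-field picture described there, the two phases are minima of a Landau function. The active minimum survives for small $s>0$, so the active branch of $\psi$ continues analytically into a metastable one. We ask whether this happens in finite dimension. The kink does not decide the question, because two analytic branches can simply cross.

The closest rigorous work is that of Bodineau and Toninelli (2012). They showed that in a finite system the active branch persists across $s=0$, to first order in $s$, in a window that shrinks with the volume. This window was studied further by Bodineau, Lecomte and Toninelli (2012), Bañuls and Garrahan (2019) and Jack, Nemoto and Lecomte (2020). Jack and Sollich (2014) analysed the active phase of the East model by perturbative and variational methods. To our knowledge, the convergence of the bulk expansion in $s$ has not been settled for any KCM.

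In equilibrium, droplet theory predicts an essential singularity at a first-order transition (Langer 1967). This was proved by Isakov (1984) for the Ising model and by Friedli and Pfister (2004) for two-phase models obeying a Peierls condition. Both proofs use low-temperature contour expansions. Here we prove the analogue in trajectory space, by a different method that needs no small parameter.

Several tools are borrowed. Iterated local changes of basis are those of Schrieffer–Wolff theory (Bravyi, DiVincenzo and Loss 2011; Yin and Lucas 2023). The use of positivity to control a perturbation series goes back to Loeffel *et al.* (1969). The idea that convergence of a normal form can force convergence of the normalizing transformation comes from Hamiltonian dynamics (see de la Llave and Saprykina 2022).

Section 2 defines the models and states the result, and Section 3 collects equilibrium estimates. Section 4 establishes the asymptotic expansion. In Section 5 we show that slow growth of its coefficients would allow the active state to be continued to complex bias with very high accuracy. In Section 6 we show that inactive bubbles forbid this. Section 7 treats facilitation by several spins, and Section 8 lists what remains open.

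## 2 The models

### 2.1 One-spin facilitation: FA-1, East and NEF models

Each site $x$ of $\mathbb Z^d$, or of a torus $\Lambda$ of side $L$, is occupied ($n_x=1$) or empty ($n_x=0$). It flips at rate
$$w_x(n)=f_x(n)\,[\,q\,n_x+\rho\,(1-n_x)\,],\qquad q=1-\rho\in(0,1).$$
The constraints $f_x\ge0$ are the translates of a function $f_0$ of finitely many sites other than $0$. The product measure $\mu$ of density $\rho$ is reversible. We assume:

- **(F1)** $f_0=0$ on the fully occupied configuration.
- **(F2)** $f_0>0$ whenever at least one of the sites $-e_1,\dots,-e_d$ is empty.

This covers both usual versions of the FA-1 model, the East model, and its higher-dimensional versions such as the North-East-Front (NEF) model.

### 2.2 Activity cumulants and the main result

Let $K(t)$ be the number of flips up to time $t$ for the process on the torus started from $\mu$, and set
$$\psi(s)=\lim_{L\to\infty}\lim_{t\to\infty}\frac1{tL^d}\log\langle e^{-sK(t)}\rangle .$$
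Let $\langle K(t)^m\rangle_c$ be the $m$-th cumulant when the initial law is $\mu$ conditioned on having at least one vacancy.

**Theorem.** *Assume (F1) and (F2), with any $d\ge1$ and any $\rho\in(0,1)$.*

*(i) The limits $\kappa_m=\lim_L\lim_t\,(tL^d)^{-1}\langle K(t)^m\rangle_c$ exist. For every $k$, as $s\uparrow0$,*
$$\psi(s)=\sum_{m=1}^k\frac{\kappa_m}{m!}(-s)^m+O(|s|^{k+1}).$$

*(ii) With $\theta_d=1/[48d(d+2)^2]$,*
$$1+\theta_d\ \le\ \limsup_{m\to\infty}\frac{\log|\kappa_m|}{m\log m}\ \le\ 1+4d .$$

*In particular the series in (i) has zero radius of convergence. No function analytic near $s=0$ agrees with $\psi$ on an interval $(-s_0,0)$.*

### 2.3 Operator formulation

We work in complex $L^2(\mu)$ and write $\mathbf 1$ for the constant function. Distances are in the sup norm. Constants $c,C>0$ depend only on the model and may change from line to line.

For a set of sites $X$, let $P_X$ be the average over the variables in $X$, let $Q_X=1-P_X$, and let $F_X$ be the indicator that $X$ is full. Note that $Q_X\le\sum_{x\in X}Q_x$. Define
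$$H=\sum_xf_xQ_x,\qquad R=\sum_xw_x,\qquad \mathcal N=\sum_xQ_x,\qquad \kappa=\mu(w_0)>0 .$$
The generator is $-H$, and $R$ is the escape rate. We write $\|g\|_{\mathcal N}^2=\langle g,\mathcal Ng\rangle$, which is at least $\|g\|^2$ when $g\perp\mathbf 1$.

The biased generator is $e^{-s}(R-H)-R=-e^{-s}H(z)$, where
$$H(z)=H+zR=\sum_xh_x(z),\qquad h_x(z)=f_xQ_x+zw_x,\qquad z=e^s-1 .$$
Hence
$$\psi(s)=-e^{-s}e(z),\qquad e(z)=\lim_{L\to\infty}L^{-d}\min\operatorname{spec}H(z).\tag{1}$$
The limit exists by the usual argument, since cutting a torus into cubes changes $H(z)$ only by surface terms. For $z\ge0$ we have $H(z)\ge0$ and $H(z)F_\Lambda=0$, so $\psi=0$. This is the inactive phase.

We use finite speed of propagation in its standard form. The dynamics can be built from Poisson clocks of bounded rate, and influence travels only along chains of successive rings at nearby sites. A chain of $j$ rings ending near a given site occurs within time $t$ with probability at most $(Ct/j)^j$.

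## 3 Equilibrium dynamics

### 3.1 Spectral gap

We need one published result on KCMs. The East chain with a fixed vacancy at its left boundary has spectral gap at least $\gamma_0(\rho)>0$, uniformly in its length (Aldous and Diaconis 2002; Cancrini *et al.* 2008).

**Lemma 1.** *There is $\gamma>0$ such that on every large torus $\ker H=\operatorname{span}\{\mathbf 1,F_\Lambda\}$ and all other eigenvalues of $H$ are at least $\gamma$. On $\mathbb Z^d$ the gap is at least $\gamma$.*

*Proof.* Write $0\le j<L^d$ in base $L$, with digits $j_1,\dots,j_d$ starting from the least significant, and put $j_{d+1}=0$. The sites with coordinates $j_i-j_{i+1}$ mod $L$ form a cycle that visits every site once, using steps $+e_i$. By (F2), $H$ dominates a positive multiple of the East operator on this ring.

Cut the ring into two arcs $I,J$. Given the position of the first vacancy in $I$, the sites after it, up to the end of $J$, form an East chain with empty boundary. Thus $(1-F_I)Q_J\le CH$, and likewise $Q_I(1-F_J)\le CH$.

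Consider the sum of these two projections, and let $V_I=\operatorname{span}\{\mathbf 1,F_I\}\subset L^2(I)$. On $V_I^\perp\otimes L^2(J)$ the sum equals $2-P_J-F_J\ge1-\sqrt\rho$. The same holds with $I$ and $J$ exchanged. On $V_I\otimes V_J$ it is a sum of two rank-one projections, with eigenvalues $0,0,1\pm\rho^{|\Lambda|/2}$. This proves the claim on the torus. Applying it to local functions and letting $L\to\infty$ gives the claim on $\mathbb Z^d$. ∎

### 3.2 Cumulants and finite-size effects

On functions that vanish at the full configuration, $H$ has the simple eigenvalue $0$. By Lemma 1 it continues to an eigenvalue $E_L(z)=\sum_{m\ge1}E_{L,m}z^m$ of $H(z)$, analytic and bounded by $\gamma$ for $|z|\le cL^{-d}$.

**Lemma 2.** *There are real numbers $a_m$ such that, for all $m\ge1$ and all large $L$,*
$$|L^{-d}E_{L,m}-a_m|\le(mL)^{Cm}e^{-cL/m^2}.$$

*Proof.* By the Feynman–Kac formula,
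$$L^{-d}E_{L,m}=\frac{(-1)^{m+1}}{m!}\sum_{x_2,\dots,x_m}\int_{\mathbb R^{m-1}}\langle w_0(0);w_{x_2}(t_2);\dots;w_{x_m}(t_m)\rangle\,dt_2\cdots dt_m .$$
The integrand is a joint cumulant of the stationary process conditioned on having a vacancy. Define $a_m$ by the same formula on $\mathbb Z^d$.

Suppose the $m$ points have space-time diameter $\tau$, and fix a small $c_0>0$. If the times spread over at least $c_0\tau/m$, they contain a gap of length $c_0\tau/m^2$. By Lemma 1, moments factorize across this gap up to $C^me^{-c\tau/m^2}$.

Otherwise the points split into two groups at spatial distance at least $\tau/m$, and finite speed of propagation gives the same factorization. In this case $\tau\le L$ on the torus, and the conditioning changes probabilities by only $O(e^{-cL})$.

A cumulant vanishes when the factorization is exact. It is a sum of at most $m^m$ products of moments, with coefficients at most $m!$. It is therefore bounded by $(Cm)^{2m}e^{-c\tau/m^2}$.

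For $\tau\le cL$, finite speed also shows that the cumulants on the torus and on $\mathbb Z^d$ differ by at most $(Cm)^{2m}e^{-cL}$. The point sets of diameter at most $\tau$ have total measure at most $(C+C\tau)^{(d+1)m}$. Summing gives the claim. ∎

For a finite irreducible chain, the long-time cumulants of $K$ are generated by the leading eigenvalue, here $-e^{-s}E_L(e^s-1)$. So the $\kappa_m$ exist, and as formal series
$$\sum_m\frac{\kappa_m}{m!}(-s)^m=-e^{-s}\sum_ma_m(e^s-1)^m.\tag{2}$$
This relation and its inverse express each coefficient of order $m$ through those of order at most $m$, with weights at most $C^m$. Part (ii) is thus equivalent to
$$\theta_d\le\limsup_m\frac{\log|a_m|}{m\log m}\le4d.\tag{3}$$
The upper bound follows from Cauchy's estimate $|E_{L,m}|\le(CL^d)^m$ and Lemma 2 with $L=m^4$.

### 3.3 Local inversion of the generator

**Lemma 3.** *Let $g$ have mean zero and depend on a box $X$. For each large integer $\xi$ there is a mean-zero function $u_\xi[g]$, depending on the sites within distance $2\xi$ of $X$, such that*
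$$\|u_\xi[g]\|\le C\xi\|g\|,\qquad\|Hu_\xi[g]-g\|\le C|X|^2e^{-c\xi}\|g\| .$$
*The construction is linear in $g$ and commutes with translations.*

*Proof.* Let $H^{(j)}$ contain the terms of $H$ with $x$ within distance $j$ of $X$. Couple its process to the full one using the same clocks. For $j\ge\xi/2$ and $t\le c_1\xi$, with $c_1$ small, they disagree on $X$ with probability at most $C|X|e^{-c\xi}$. Both processes preserve $\mu$, so Cauchy–Schwarz gives
$$\|e^{-tH^{(j)}}g-e^{-tH}g\|\le C|X|e^{-c\xi}\|g\| .$$

Put $u=\int_0^{c_1\xi}e^{-tH^{(\xi)}}g\,dt$. Then $H^{(\xi)}u-g=-e^{-c_1\xi H^{(\xi)}}g$, which is exponentially small by this estimate and Lemma 1. At most $C|X|\xi^d$ further terms $f_xQ_xu$ are nonzero. Each is exponentially small, because its $Q_x$ annihilates $e^{-tH^{(\xi/2)}}g$. ∎

## 4 The active phase close to coexistence

### 4.1 Local changes of basis

All scales below are powers of two. An *interaction of scale $\ell$* is an $\ell\mathbb Z^d$-periodic family of operators $Z_X(z)$, analytic in $z$, each acting on a box $X$ of diameter at most $\ell$. It defines an operator $Z=\sum_XZ_X$ on every *admissible* torus, meaning one whose side is a power of two and at least $8\ell$. On a given disc in the $z$-plane we set
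$$\|Z\|_*=\max_x\sum_{X\ni x}\sup_z\|Z_X(z)\| .$$

Write $Z^\dagger(z)=Z(\bar z)^*$. We call $Z$ *symmetric* if $Z_X^\dagger=Z_X$, and *reduced* if $Z_X=Q_XZ_XQ_X$. For example, $H$ is both. We always have $\|Z\|\le|\Lambda|\,\|Z\|_*$, and for reduced $Z$ Cauchy–Schwarz gives
$$|\langle g,Zg'\rangle|\le\sum_X\|Z_X\|\,\|Q_Xg\|\,\|Q_Xg'\|\le\|Z\|_*\|g\|_{\mathcal N}\|g'\|_{\mathcal N}.\tag{4}$$
The symbol $\lesssim$ denotes an inequality up to a factor $L^{C(d)}$, where $L$ is the (large) side of the torus in use. Such bounds are uniform on the disc.

The functions $\chi_S=\prod_{x\in S}[(n_x-\rho)/\sqrt{\rho q}]$ form an orthonormal basis. A *function of scale $\ell$* is a sum $g=\sum g_S\chi_S$ over nonempty sets of diameter at most $\ell$, with $\ell\mathbb Z^d$-periodic coefficients. It is determined by its version on any one admissible torus.

Let $B_S=|\chi_S\rangle\langle\mathbf 1|$, acting on the smallest box containing $S$, and put $B[g]=\sum g_SB_S$. The terms with a common box add up to a rank-one operator on that box, of norm at most $\|g\|$. Hence
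$$B[g]\mathbf 1=g,\qquad B[g]^\dagger\mathbf 1=0,\qquad\|B[g]\|_*\lesssim\|g\| .$$

Every symmetric interaction $Y$ splits as
$$Y=y|\Lambda|+Y^{\rm red}+B[g]+B[g]^\dagger,\qquad g=Q_\Lambda Y\mathbf 1,\tag{5}$$
with $y$ scalar, $Y^{\rm red}$ reduced and symmetric, and $|y|+\|Y^{\rm red}\|_*\lesssim\|Y\|_*$. To see this, subtract from each $Y_X$ the scalar $\langle\mathbf 1,Y_X\mathbf 1\rangle$ and the operators $B[Q_XY_X\mathbf 1]$ and $B[Q_XY_X\mathbf 1]^\dagger$. What remains annihilates constants on both sides. The identity holds on all admissible tori at once.

A function $g$ of scale $\ell'$ generates a change of basis, as follows. Put $A=B[g]-B[g]^\dagger$. Collect into one operator $A_{\rm cell}$ the terms whose box has its lowest corner in a given cell of $\ell'\mathbb Z^d$, and call $e^{A_{\rm cell}}$ a *gate*. Gates of cells congruent modulo $2\ell'$ have disjoint supports. Let $W$ be the product of all gates, taking the $2^d$ congruence classes in a fixed order. Then $W^\dagger=W^{-1}$, so $W$ is unitary for real $z$.

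**Lemma 4.** *Let $M,Z$ be symmetric of scale $\ell\le\ell'$, with $M$ reduced, $\|M\|_*\le C$ and $\|Z\|_*\le\eta$. Take $\ell^+\ge2^{d+3}\ell'$ and $L=8\ell^+$. Suppose that $\|g\|\lesssim\eta$ and that $\eta$ is below a sufficiently high power of $1/L$. Then*
$$W^{-1}(M+Z)W=y|\Lambda|+(M+M^+)+Z^+,$$
*where $M^+,Z^+$ are symmetric of scale $\ell^+$, $M^+$ is reduced, $\langle\mathbf 1,Z^+\mathbf 1\rangle=0$, and*
$$\|A\|_*+|y|+\|M^+\|_*\lesssim\eta,\qquad\|Z^+\|_*\lesssim\|Z\mathbf 1+Mg\|+\eta^2 .$$
*If $g$ and the terms of $Z$ vanish at $z=0$, so do $y$ and the terms of $A$, $M^+$ and $Z^+$.*

*Proof.* Conjugating one local term involves a bounded number of gates and leaves its diameter at most $\ell^+$. So $Y=W^{-1}(M+Z)W-M$ is a symmetric interaction of scale $\ell^+$, with $\|Y\|_*\lesssim\eta$. Expanding the gates gives $Y=Z+[M,A]+Y'$ with $\|Y'\|_*\lesssim\eta^2$. Since $M\mathbf 1=0$ and $A\mathbf 1=g$, we have $Y\mathbf 1=Z\mathbf 1+Mg+Y'\mathbf 1$. Now apply (5). ∎

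### 4.2 The activity deficit of blocked regions

From now on $r>0$ is small and $\xi=\lceil\log^2(1/r)\rceil$. Put
$$g^{(1)}=\sum_xu_\xi[\kappa-w_x],\qquad A^{(1)}=B[g^{(1)}]-B[g^{(1)}]^*,\qquad Y^{(1)}=R-\kappa|\Lambda|+[H,A^{(1)}] .$$
Define $D=-(Y^{(1)})^{\rm red}$. By Lemma 3 and (5), $Y^{(1)}+D$ is an interaction whose norm is smaller than every power of $r$.

The interaction $D$ is translation invariant, and uniformly in $r$
$$\|D_X\|\le Ce^{-c\,\operatorname{diam}X}.\tag{6}$$
Indeed, Lemmas 1 and 3 give $\|u_{j+1}[\kappa-w_0]-u_j[\kappa-w_0]\|\le Ce^{-cj}$, and this difference depends on a cube of side $O(j)$. Telescoping proves the bound for the terms of $A^{(1)}$. The commutator and the splitting cost only powers of the diameter.

The next lemma says that excitations which cost nothing in $H$ must lower the activity.

**Lemma 5.** *There is $C_0$, independent of small $r$ and of the admissible torus, such that*
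$$D+C_0H\ge\tfrac12\kappa\,\mathcal N .$$

*Proof.* Let $\delta=\kappa/10$. Both $H$ and $R$ annihilate $F_\Lambda$. So the expectation of $D$ in the full configuration is $\kappa+o(1)$ per site, as $r\to0$.

By (4) and (6), we may discard the terms above a fixed diameter at a cost $\delta\mathcal N$. The rest is the sum of all translates of one bounded reduced operator $D_0$, acting on a fixed cube $X$. Its expectation in the full configuration is at least $\kappa-2\delta$.

Let $\Pi$ be the projection in $L^2(X)$ onto $\{\mathbf 1,F_X\}^\perp$. The projection $Q_X-\Pi$ has rank one, and the expectation of $D_0$ on its range is at least $\kappa-2\delta$. Therefore $D_0\ge(\kappa-3\delta)Q_X-C\Pi$. Summing over translates,
$$D\ge(\kappa-4\delta)\mathcal N-C\sum_x\Pi_{X+x}.$$
It remains to bound the last sum by an arbitrarily small multiple of $\mathcal N$ plus a multiple of $H$.

Let $X_i$, $i\in\mathbb Z$, be consecutive disjoint translates of $X$ along $(1,\dots,1)$, with projections $\Pi_i$. Let $X_*$ be a fixed finite union of cubes $X_i$ with $i\le0$, such that $\rho^{|X_*|}\le1/4$. For $1\le i\le J$, put $G_i=F_{X_1}\cdots F_{X_{i-1}}$.

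Suppose $X_*\cup X_1\cup\dots\cup X_{i-1}$ contains a vacancy. By (F2) we can then flip any one site of $X_i$ and leave everything else unchanged: empty an oriented path to it, flip it, and restore the path in reverse order. Let $H_{\rm win}$ be the part of $H$ in a finite window containing these paths. The kernel of $H_{\rm win}$ is thus contained in that of $Q_{X_i}(1-F_{X_*}G_i)$. In finite dimension this implies
$$\Pi_i(1-F_{X_*}G_i)\le C_JH_{\rm win}.$$

Since $\Pi_iF_{X_i}=0$, the projections $\Pi_iG_i$ are mutually orthogonal. They act outside $X_*$, and $F_{X_*}\le2Q_{X_*}+2\rho^{|X_*|}$. Hence
$$F_{X_*}\sum_{i=1}^J\Pi_iG_i\le2Q_{X_*}+\tfrac12\sum_{i=1}^J\Pi_i .$$
Together these bounds give $\sum_{i=1}^J\Pi_i\le4Q_{X_*}+C_JH_{\rm win}$. Summing over translations,
$$\sum_x\Pi_{X+x}\le\frac{4|X_*|}J\,\mathcal N+C_JH .$$
Taking $J$ large completes the proof. ∎

### 4.3 Normal forms and the asymptotic expansion

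A *normal form* of scale $\ell$ and error $\eta$, on a disc of radius $r'\in[r/2,r]$, is an identity
$$U(z)^{-1}H(z)U(z)=\varepsilon(z)|\Lambda|+M(z)+Z(z),\qquad M=H-zD+M',\tag{7}$$
valid on all admissible tori, with the following properties.

- $U=W_1\cdots W_J$. The generators $A_j$ have scales $\ell_j\le\ell/2$ that at least double at each step, and $\sum_j\ell_j^{2d+1}\|A_j\|_*\le1$.
- $M'$ is reduced and symmetric, with $\|M'\|_*\le r^{3/2}$.
- $Z$ is symmetric, with $\langle\mathbf 1,Z\mathbf 1\rangle=0$ and $\|Z\|_*\le\eta$.
- $\varepsilon$ is real on the real axis and $|\varepsilon|\le1$.
- $\varepsilon$ and all terms of $A_j$, $M'$ and $Z$ vanish at $z=0$.

By Schwarz's lemma and (4), $M'(z)$ is bounded as a form by $2|z|r^{1/2}\mathcal N$. So in any fixed sector $|\arg(-z)|\le\vartheta<\pi/2$, Lemma 5 gives, for small $r$,
$$\operatorname{Re}M(z)\ge\tfrac14\kappa\,|\operatorname{Re}z|\,\mathcal N.\tag{8}$$

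**Proposition 6.** *For every $k$ and all sufficiently small $r$ there is a normal form of radius $r$, error $r^k$ and scale $O(\xi)$. It satisfies the stronger bounds $\|M'\|_*\le r^{7/4}$ and $|\varepsilon|+\sum_j\ell_j^{2d+1}\|A_j\|_*\le r^{1/2}$.*

*Proof.* All scales here are of order $\xi$, so $\lesssim$ hides only powers of $\log(1/r)$. The function $zg^{(1)}$ generates a change of basis with
$$W_1^{-1}H(z)W_1=H+z\kappa|\Lambda|+zY^{(1)}+Y',\qquad\|Y'\|_*\lesssim r^2 .$$
Splitting $Y^{(1)}$ and $Y'$ by (5) gives a normal form with error $\lesssim r^2$.

Given a normal form with error $\eta\lesssim r^2$, take $g=-\sum_Xu_\xi[Q_XZ_X\mathbf 1]$. Lemma 3 and $\|M-H\|_*\le Cr$ give $\|g\|\lesssim\eta$ and $\|Z\mathbf 1+Mg\|\lesssim r\eta$. Lemma 4 then gives a normal form with error $\lesssim r\eta$. Repeat this $k$ times. ∎

*Proof of part (i).* At $z=-r$ the operator $U$ is unitary, $M\ge0$ by (8), and $M\mathbf 1=0$. On every admissible torus, $L^{-d}\min\operatorname{spec}H(-r)$ is therefore within $r^k$ of $\varepsilon(-r)$.

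Choose an admissible $L$ of order $\xi$. For this $L$ the bottom of the spectrum is $E_L(-r)$, so $|e(-r)-L^{-d}E_L(-r)|\le2r^k$. Cauchy's estimate and Lemma 2 now give
$$e(-r)=\sum_{m<k}a_m(-r)^m+O\big((\xi^dr)^k\big).$$
Since $k$ is arbitrary, (1) and (2) yield part (i). ∎

## 5 Continuation past coexistence

If the coefficients $a_m$ are not too large, the error of the normal form can be made far smaller.

**Proposition 7.** *Fix an integer $b\ge1$. Let $r$ be a sufficiently small power of $1/2$ and put $N=r^{-b}$. Suppose that*
$$|a_m|\le r^{-m}\qquad\text{for }N<m\le2N+1.\tag{9}$$
*Then there is a normal form of radius $r/2$, and an admissible torus of side at least $8N$, on which $\|Z\|\le\exp(-N^{3/4})$.*

The proof is an iteration, and we first describe one step. Put $\beta=r^{1/8}$. Start from a normal form of radius $r'$, scale $\ell\ge N$ and error $\eta$, and set
$$\ell'=N^3\ell,\qquad\ell^+=N^4\ell,\qquad L=8\ell^+ .$$
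Powers of $N$ and $1/r$ are then absorbed in $\lesssim$. We assume
$$(1-\beta)^{N/2}\le\eta\le L^{-C_1},\tag{10}$$
where $C_1$ is large and depends only on $d$.

### 5.1 Positivity controls the eigenvector

Write
$$(1-C_0z)M(z)=H-z(D+C_0H)+\sum_{k\ge1}M''_kz^k .$$
The last sum equals $C_0z^2D+(1-C_0z)M'$. It is reduced and has norm at most $Cr^{3/2}$. For $t\le(1-\beta)r'$, Cauchy's estimate gives
$$\sum_kk\,t^{k-1}\|M''_k\|_*\le\frac{Cr^{3/2}}{r\beta^2}=Cr^{1/4}.\tag{11}$$

On the torus of side $L$, apply $U^{-1}$ to the eigenvector belonging to $E_L(z)$. Normalize the result as $\Psi=\mathbf 1+v$, with $v=\sum_mv_mz^m\perp\mathbf 1$. This series converges near $0$, its coefficients are $\ell\mathbb Z^d$-periodic, and $\|v_0\|\le2\rho^{|\Lambda|/2}\le\eta^2$. With $\Delta=E_L-\varepsilon|\Lambda|$ we have
$$(M+Z-\Delta)\Psi=0,\qquad\Delta=\langle\mathbf 1,Zv\rangle.\tag{12}$$

The family $\mathcal T=(1-C_0z)(M+Z-\Delta)$ has self-adjoint Taylor coefficients and annihilates $\Psi$. Hence $\langle\Psi(\bar z'),[\mathcal T(z)-\mathcal T(z')]\Psi(z)\rangle=0$. Divide by $z-z'$ and take the coefficient of $(zz')^m$. This gives a form of Wigner's $2m+1$ rule:
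$$\sum_{i,j=0}^m\langle\Psi_{m-i},\mathcal T_{i+j+1}\Psi_{m-j}\rangle=0.\tag{13}$$

For $0\le t\le(1-\beta)r'$ define
$$\sigma(t)^2=\sum_{m\le N}t^{2m}\|v_m\|_{\mathcal N}^2 .$$
Multiply (13) by $t^{2m}$ and sum over $m\le N$. The terms containing $M$ do not involve the constant part of $\Psi$. By Lemma 5, (4), (11) and Cauchy–Schwarz in $m$, their total is at most $-\kappa\sigma^2/4$.

For the other terms we use
$$\sum_{k\ge1}t^{k-1}\|Z_k\|\lesssim\eta,\qquad\sum_{k=1}^{2N+1}t^{k-1}|\Delta_k|\lesssim\eta\sigma+\eta^2.\tag{14}$$
The first bound is Cauchy's estimate. In the second, the orders $k\le N$ are controlled by (12). For $N<k\le2N+1$, hypothesis (9) and Lemma 2 give $|\Delta_k|\le3|\Lambda|\,r'^{-k}$, because $L\ge N^5$. These orders contribute $\lesssim(1-\beta)^N\le\eta^2$. This is the only use of (9).

Since $\langle\mathbf 1,Z\mathbf 1\rangle=0$, the terms with $\mathbf 1$ on both sides involve only $\Delta$. They total $\lesssim\eta\sigma+\eta^2$. All remaining terms total $\lesssim(\eta+\eta\sigma)(\sigma+\sigma^2)$.

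Thus $\sigma\le1$ implies $\sigma^2\lesssim\eta\sigma+\eta^2$. This forces $\sigma\lesssim\eta$, and so $\sigma<1/2$ by (10). The function $\sigma$ is continuous and $\sigma(0)<1$, so we conclude that
$$\sigma\big((1-\beta)r'\big)\lesssim\eta .$$

Let $\tilde v=\sum_{m=1}^Nv_mz^m$. For $|z|\le(1-2\beta)r'$,
$$\|\tilde v\|\lesssim\eta,\qquad\|M\tilde v+Z\mathbf 1\|\lesssim\eta^2.\tag{15}$$
To check the second bound, note that up to order $N$ the coefficients of $M\tilde v+Z\mathbf 1$ are those of $\Delta\Psi-Zv-Mv_0$. These contribute $\lesssim\eta^2$ by (14). The higher orders contribute $\lesssim(1-\beta)^N$, by Cauchy's estimate at radius $(1-\beta)r'$.

### 5.2 The eigenvector is local

Taking imaginary parts, and using Lemma 5 and (11) again, gives
$$\big|\operatorname{Im}\langle g,(1-C_0z)M(z)g\rangle\big|\ge\tfrac14\kappa\,|\operatorname{Im}z|\,\|g\|_{\mathcal N}^2.\tag{16}$$

Following Combes and Thomas (1973), introduce on $\mathbf 1^\perp$ the weight $\Omega\chi_S=\exp(r^2\operatorname{diam}S/\ell)\,\chi_S$. A reduced term $M_X$ leaves $S\setminus X$ fixed, and it connects only sets that meet $X$. Among such sets the diameter varies by at most $2\ell$. So $\Omega M_X\Omega^{-1}-M_X$ has norm at most $Cr^2\|M_X\|$ and is unchanged by multiplication by $Q_X$ on either side. As in (4), $\Omega M\Omega^{-1}-M$ is bounded as a form by $Cr^2\mathcal N$.

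Consider the points of the circle $|z|=(1-2\beta)r'$ where $|\operatorname{Im}z|\ge\beta^2|z|$. There $|\operatorname{Im}z|\gg r^2$. By (16), both $M^{-1}$ and $\Omega M^{-1}\Omega^{-1}$ then have norm $\lesssim1$ on $\mathbf 1^\perp$.

Let $\pi$ project onto the $\chi_S$ with $\operatorname{diam}S>\ell'$. Only sets of diameter at most $\ell$ occur in $Z\mathbf 1$. Writing $\tilde v=-M^{-1}Z\mathbf 1+M^{-1}(M\tilde v+Z\mathbf 1)$, we find at these points
$$\|\pi\tilde v\|\lesssim e^{-r^2N^3}\eta+\eta^2\lesssim\eta^2 .$$

On the two remaining arcs, $\|\pi\tilde v\|\lesssim\eta$. Seen from $|z|\le(1-3\beta)r'$, these arcs have harmonic measure at most $C\beta<1/4$. Since $\log\|\pi\tilde v\|$ is subharmonic, $\|\pi\tilde v\|\lesssim\eta^{7/4}$ on that disc.

Hence $g=(1-\pi)\tilde v$ is a function of scale $\ell'$ that vanishes at $z=0$ and satisfies
$$\|g\|\lesssim\eta,\qquad\|Z\mathbf 1+Mg\|\lesssim\eta^{7/4}.$$

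### 5.3 Iteration

Lemma 4 now gives a new identity (7), with radius $(1-3\beta)r'$, scale $N^4\ell$ and error $\eta^{3/2}$. For large $C_1$, each of $|\varepsilon|$, $\|M'\|_*$ and $\sum_j\ell_j^{2d+1}\|A_j\|_*$ increases by at most $\eta^{1/2}$.

Start from Proposition 6, regarded as having scale $N$. After $j$ steps the scale is $N^{4j+1}$ and the error is $r^{k(3/2)^j}$. If $k$ is large in terms of $b$ and $d$, the upper bound in (10) holds for every $j$. The increments then sum to less than $r^2$, so all properties of a normal form are preserved.

We stop when the lower bound in (10) fails. This happens after $O(\log N)$ steps, so the radius is still at least $r/2$ and the scale is at most $e^{C\log^2N}$. The error is then below $e^{-\beta N/2}\le\exp(-N^{7/8}/2)$. On the smallest admissible torus, $\|Z\|\le\exp(-N^{3/4})$. This proves Proposition 7. ∎

## 6 Inactive bubbles and their consequences

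We now show that the conclusion of Proposition 7 is false for $b=48d(d+2)^2$. A large full region stays inactive for a long time, so a bias towards activity suppresses it more abruptly than analyticity allows.

Suppose that the normal form of Proposition 7 exists. Set
$$\alpha=\frac1{d+2},\qquad t_3=r^{3/\alpha},\qquad t_2=t_3^{2/\alpha},\qquad t_1=t_2^2 .$$
Let $\Gamma\subset\Lambda$ be a cube of side $L_0=t_1^{-2}$ and volume $V$. Then $N=V^2$, so $\|Z\|\le\exp(-V^{3/2})$.

### 6.1 The weight of a bubble

Read the gates of $U$ from left to right. Put a gate in the *cone* of a set $X$ if its support meets $X$ or the support of an earlier gate of the cone. All other gates can be moved to the left. This gives $U=U_{\rm out}U_X$, where $U_X$ consists of the cone and $U_{\rm out}$ does not act on $X$.

The cone contains at most $C|X|$ gates of $W_j$, all within distance $C\ell_j$ of $X$. Each has a generator of norm at most $\ell_j^d\|A_j\|_*\cdot2|z|/r$. We draw three consequences.

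- **(a)** $\|U_X^{\pm1}\|\le e^{C|X||z|/r}$, and $\|U^{-1}Q_xU-Q_x\|\le C|z|/r$.
- **(b)** The operator $U^{-1}h_xU$ has norm at most $C$. For $\tau\ge1$, deleting all $W_j$ with $\ell_j\ge c\tau$ changes it by at most $C\tau^{-d-1}$. The same holds for any subproduct of the gates.
- **(c)** $\langle\mathbf 1,U^{-1}h_xU\mathbf 1\rangle=\kappa z+O(|z|^2/r^2)$.

For (c), note that the function is analytic and bounded on the disc and vanishes at $0$. Its derivative there is $\kappa$, because $f_xQ_x$ annihilates constants on both sides.

Take $X=\Gamma$ and define
$$\phi(z)=U_\Gamma(z)\mathbf 1,\qquad G(z)=\frac1V\log\frac{\|F_\Gamma\,\phi(z)\|}{\rho^{V/2}} .$$
The function $G$ is subharmonic on $|z|\le r/2$. It satisfies $G(0)=0$, and $G\le C$ by (a).

Let $\nu=1-\alpha/2$, and define $\vartheta\in(0,\pi/2)$ by $\nu=\pi/[2(\pi-\vartheta)]$.

**Lemma 8.** *If $|\arg(-z)|\le\vartheta$ and $t_1\le|z|\le t_3$, then $G(z)\le-c|z|^{1-\alpha}$.*

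The next two subsections prove this. We write $\lambda=-\operatorname{Re}z$, which is comparable to $|z|$, and note that $L_0^{d-1}\le C\lambda^2V$.

### 6.2 Removing the exterior

Let
$$\hat H=U_{\rm out}^{-1}\big(H(z)-\varepsilon|\Lambda|\big)U_{\rm out}=U_\Gamma(M+Z)U_\Gamma^{-1}.$$
Since $M\mathbf 1=0$, we have $\|\hat H\phi\|\le e^{CV}\|Z\|$.

Let $H^\Gamma,R^\Gamma,\mathcal N^\Gamma$ be the operators on $\Gamma$ with periodic boundary conditions. Call $x$ *exterior* if $h_x$ does not act on $\Gamma$. Then
$$\hat H=H^\Gamma+z(R^\Gamma-\kappa V)+H^{\rm ext}+H^\partial,$$
$$H^{\rm ext}=\sum_{x\ \rm exterior}U_{\rm out}^{-1}h_xU_{\rm out}-\varepsilon|\Lambda|+\kappa zV .$$
The operator $H^{\rm ext}$ acts only outside $\Gamma$. The operator $H^\partial$ consists of $O(L_0^{d-1})$ bounded terms. Each changes at most one spin of $\Gamma$, lying in a boundary layer $\partial\Gamma$ of fixed width.

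We claim that
$$\operatorname{Re}H^{\rm ext}\ge-C\lambda^2V/r^2.\tag{17}$$
Let $g$ be a unit vector that does not depend on the spins in $\Gamma$. By (7) and (8),
$$\operatorname{Re}\Big[\sum_x\langle g,U^{-1}h_xUg\rangle-\varepsilon|\Lambda|\Big]\ge-\|Z\| .$$
Suppose $x$ is at a large distance $\tau$ from the boundary of $\Gamma$, and truncate as in (b), with $c$ small. If $x$ is outside $\Gamma$, the truncations of $U$ and $U_{\rm out}$ act identically on $h_x$. If $x$ is inside, the truncated operator acts within $\Gamma$, so $g$ may be replaced by $\mathbf 1$ and (c) applies. The truncation errors, together with the terms near the boundary, sum to $O(L_0^{d-1})$. This proves (17).

For $n\in\{0,1\}^\Gamma$, regard $\phi(n)$ as a function of the outside spins, and put
$$u(n)=\|\phi(n)\|,\qquad\zeta(n)=\|(\hat H\phi)(n)\| .$$
Take the real part of the scalar product of $(\hat H\phi)(n)$ with $\phi(n)/u(n)$. Cauchy–Schwarz and (17) give
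$$\big([H^\Gamma+\lambda(\kappa V-R^\Gamma)]u\big)(n)\le\frac{C\lambda^2V}{r^2}u(n)+C\sum_{x\in\partial\Gamma}u(n^x)+\zeta(n),$$
where $n^x$ is $n$ flipped at $x$. When $u(n)=0$ this inequality is trivial.

Since $u(n^x)\le C(u-Q_xu)(n)$, it follows that
$$\mathcal Au\le\frac{C\lambda^2V}{r^2}u+\zeta,\qquad\mathcal A=H^++\lambda(\kappa V-R^\Gamma),\tag{18}$$
where $H^+=H^\Gamma+C\sum_{x\in\partial\Gamma}Q_x$. The operator $-H^+$ generates the KCM on $\Gamma$ with extra unconstrained updates in the boundary layer. In particular, $e^{-t\mathcal A}$ preserves positivity.

### 6.3 Suppression of the bubble

*Smoothing.* Apply Proposition 6 on the torus $\Gamma$, with $r^k\le t_1^2$. For real negative bias the change of basis is unitary. Hence (8), (a) and (c) give
$$H^\Gamma+\lambda'(\kappa V-R^\Gamma)\ge c\lambda'\mathcal N^\Gamma-C\lambda'^2V/r^2\qquad(\lambda\le\lambda'\le r/2).\tag{19}$$

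We combine this with the argument of Gross (1975), using two standard inequalities (see Diaconis and Saloff-Coste 1996). The first is the logarithmic Sobolev inequality for a product measure, $\operatorname{Ent}_\mu(g^2)\le C\|g\|_{\mathcal N}^2$. The second is $\langle\varphi^{p-1},H^+\varphi\rangle\ge(2/p)\langle\varphi^{p/2},H^+\varphi^{p/2}\rangle$, valid for $\varphi\ge0$ and $p\ge2$.

Let $\varphi_t=e^{-t\mathcal A}\varphi$ with $\varphi>0$. Let $p=p(t)\in[2,r/\lambda]$ and $g=\varphi_t^{p/2}/\|\varphi_t^{p/2}\|$. Differentiating, and using (19) with $\lambda'=p\lambda/2$,
$$\frac d{dt}\log\|\varphi_t\|_p\le\frac{\dot p}{p^2}\operatorname{Ent}_\mu(g^2)-c\lambda\|g\|_{\mathcal N}^2+\frac{Cp\lambda^2V}{r^2}.$$
Choose $\dot p=c'\lambda p^2$, with $c'$ so small that the first two terms have a nonpositive sum. Then $p$ goes from $2$ to $r/\lambda$ in a time $T_1\le C/\lambda$. The last term integrates to at most $C\lambda\log(1/\lambda)V/r^2$. Since $\|\cdot\|_\infty\le e^{CV/p}\|\cdot\|_p$, we obtain
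$$\|e^{-T_1\mathcal A}\|_{2\to\infty}\le\exp\big(C\lambda\log(1/\lambda)V/r^2\big).\tag{20}$$

*Slow invasion.* Let $T_0=\lambda^{-\alpha}$, and run the process generated by $-H^+$ from the full configuration. Let $I_x$ indicate that a chain of $\lceil C_2T_0\rceil$ rings ends within interaction range of $x$ before time $T_0$. For large $C_2$ this has probability at most $e^{-T_0}$, and it depends only on clocks within distance $CT_0$ of $x$.

By (F1), every vacancy descends from the boundary layer. So a site farther than $CT_0$ from the boundary has $w_x=0$ throughout $[0,T_0]$ unless $I_x=1$. The other sites number $o(V)$. Summing over the distant sites only, we have
$$\lambda\int_0^{T_0}R^\Gamma\,dt\le C\lambda T_0\Big(\sum_xI_x+o(V)\Big).$$

The $I_x$ split into $O(T_0^d)$ families of independent variables, and $\lambda T_0^{d+1}=\lambda^\alpha$ is small. Hölder's inequality over these families gives
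$$\Big\langle\exp\Big(C\lambda T_0\sum_xI_x\Big)\Big\rangle\le\exp\big(2C\lambda T_0e^{-T_0}V\big).$$
By the Feynman–Kac formula,
$$(e^{-T_0\mathcal A}\mathbf 1)(\text{full})\le\exp\big(-\tfrac12\kappa\lambda^{1-\alpha}V\big).\tag{21}$$

*Proof of Lemma 8.* Integrate (18) against the positive semigroup up to time $T=T_0+T_1\le C/\lambda$. This gives
$$u\le e^{C\lambda V/r^2}e^{-T\mathcal A}u+Te^{CV}\|\zeta\|_\infty .$$
The last term is at most $\exp(CV-V^{3/2})$. Also $\|u\|_2=\|\phi\|\le e^{C\lambda V/r}$. Using (20) and (21),
$$e^{VG(z)}=u(\text{full})\le\exp\Big(-\tfrac12\kappa\lambda^{1-\alpha}V+\frac{C\lambda\log(1/\lambda)V}{r^2}\Big)+e^{CV-V^{3/2}} .$$
Since $\lambda^\alpha\le r^3$ and $\log(1/\lambda)\le C\log(1/r)$, the negative term dominates the first exponent. The second summand is negligible. ∎

### 6.4 Divergence of the expansion

Consider the region $t_1<|z|<t_3$, $|\arg z|<\pi-\vartheta$. By Lemma 8, $G\le0$ on its two straight sides, and $G\le C$ on its two arcs. The logarithm maps the region to a rectangle of height $\pi/\nu$. Harmonic measure in this rectangle shows that, at the points of the region with $|z|=t_2$,
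$$G(z)\le C\big[(t_2/t_3)^\nu+(t_1/t_2)^\nu\big]\le Ct_2^{\,1-\alpha+\alpha^2/4}.$$

On the rest of the circle $|z|=t_2$, which is a fixed fraction of it, Lemma 8 applies. The mean value inequality gives
$$0=G(0)\le Ct_2^{\,1-\alpha+\alpha^2/4}-c\,t_2^{\,1-\alpha},$$
which is false for small $r$.

So (9) fails whenever $r$ is a sufficiently small power of $1/2$. For each such $r$ there is $m\in(N,2N+1]$ with
$$|a_m|>N^{m/b}\ge(m/3)^{m/b}.$$
This is the lower bound in (3), with $\theta_d=1/b$, and proves part (ii).

Finally, by part (i), an analytic continuation of the active branch would have (2) as its Taylor series. By part (ii) that series diverges. The Theorem is proved. ∎

## 7 Facilitation by several spins: FA-$m$ models

A hypothesis such as (F2) cannot be omitted. In the FA-$m$ model, $f_x$ is the indicator that at least $m$ neighbours of $x$ are empty. Take $2\le m\le d$ and $q\le1/2$. The equilibrium activity is $\kappa=O(q^{m+1})$.

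Take $L$ divisible by $4$ and occupy every site outside the blocks $\{0,1\}^d+4\mathbb Z^d$. Such a site has at most one neighbour in a block, so it never flips. In each block, allow the configurations that can be reached from the empty one. There are at least two, so each has escape rate at least $q$.

The indicator of the resulting invariant set lies in $\ker H$, and $R\ge4^{-d}q|\Lambda|$ on this set. Using the indicator as a trial function in (1) gives
$$\psi(s)\ge4^{-d}q\,(e^{-s}-1)\ge4^{-d}q\,|s|\qquad(s<0).$$

For small $q$ this slope exceeds $\kappa$, so part (i) fails already at first order. The same is true with empty boundary conditions, which make the dynamics irreducible and change $H(z)$ only by surface terms. At low temperature, the phase selected as $s\uparrow0$ is therefore more active than equilibrium, by a factor of order at least $q^{-m}$.

## 8 Summary and outlook

For one-spin facilitated KCMs, the first-order space-time transition is an essential singularity. The active phase has finite responses of every order at coexistence, but they grow too fast to define an analytic metastable branch. The continuation found in mean-field theory is absent in every finite dimension and at every density.

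The exponents in part (ii) are not optimal. Heuristically, a full region of linear size $\ell$ has probability $e^{-O(\ell^d)}$ and removes an activity of order $\ell^{d+1}$. This suggests that the true value of the limit superior is $1+1/d$, which we have not proved. We have also not addressed analyticity of $\psi$ at strictly negative $s$. For FA-$m$ models, Section 7 shows that the phase selected as $s\uparrow0$ has still to be identified.
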